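\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathsf K}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\hem}{\mathrm{h}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Characterizing graph-like continua by open covers of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classes $\K$ for which $\K$-likeness of a continuum can be tested on open covers with a bounded number of members. We prove that no bound exists if $\K$ is a class of graphs having all planar graphs, but not all graphs, among its minors. In each positive dimension there is also a single polyhedron for which no bound exists. For the figure eight, four or even five sets do not suffice. This answers questions of Banakh, Koszto{\l}owicz and Turek. On the positive side, for the graphs with first Betti number $\le r$ the exact bound is the least $n\ge4$ with $\binom{n-1}2>r$.
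\end{abstract}

\maketitle

\section{Main results}

In this paper we investigate how far the following theorem \cite[Theorems 2 and 4]{BKT} can be extended. It grew out of \cite{BB} and is modelled on Hemmingsen's theorem \cite[1.6.9]{En}, according to which the inequality $\dim X\le k$ can be tested on covers with $k+2$ members.

\begin{theorem}[Banakh, Koszto{\l}owicz, Turek]\label{bkt}
If $\K$ is a class of tree-like continua or $\K=\{S^1\}$, then every $4$-$\K$-like continuum is $\K$-like.
\end{theorem}

Here a \emph{continuum} is a connected compact Hausdorff space, and a \emph{curve} is a continuum of dimension $\le1$. A \emph{graph} is a connected compact polyhedron of dimension $\le 1$. Given an open cover $\U$ of a continuum $X$, a continuous map of $X$ to a Hausdorff space is a \emph{$\U$-map} if each of its fibers lies in a member of $\U$.

\begin{definition}
Let $\K$ be a class of continua. A continuum $X$ is \emph{$\K$-like} if for every open cover $\U$ it admits a $\U$-map onto a member of $\K$. It is \emph{$n$-$\K$-like} if this holds for all covers with $|\U|\le n$. The \emph{Hemmingsen number} $\hem(\K)$ is the least $n$ such that every $n$-$\K$-like continuum is $\K$-like. If there is no such $n$, we put $\hem(\K)=\infty$.
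\end{definition}

Two problems were left open in \cite{BKT}. The first asks which classes of graphs satisfy $\hem(\K)\le4$, and in particular whether the figure eight does. The second asks whether $\hem(\K)<\infty$ for every class of $k$-dimensional (contractible) continua.

Our main result shows that for large classes of graphs no finite number can replace $4$. A \emph{minor} of a graph is a graph obtained from one of its triangulations by deletions and edge contractions.

\begin{theorem}\label{large}
Let $\K$ be a class of graphs. If every planar graph, but not every graph, is a minor of a member of $\K$, then $\hem(\K)=\infty$.
\end{theorem}

By the grid theorem \cite{RS}, all planar graphs occur as minors in $\K$ exactly when $\K$ has unbounded tree-width. So a class of graphs with finite Hemmingsen number either has bounded tree-width or has every graph as a minor. Theorem~\ref{large} applies to the planar graphs, to the graphs embeddable in a given surface, and to the graphs without a $K_t$ minor for $t\ge5$. Thus, although non-planarity of a graph is always witnessed by $K_5$ or $K_{3,3}$, the failure of a curve to be like planar graphs has no witness of bounded size.

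One may hope that the obstacle is the unbounded complexity of the members of $\K$. This is not so, and the second problem has a negative answer even for one polyhedron.

\begin{theorem}\label{single}
For every $k\ge1$ there is a connected compact $k$-dimensional polyhedron $P$ with $\hem(\{P\})=\infty$.
\end{theorem}

The question about the figure eight, denoted by $8$, also has a negative answer.

\begin{theorem}\label{eight}
There is a chainable continuum which is $5$-$\{8\}$-like but not $\{8\}$-like.
\end{theorem}

In the positive direction, the tree-like case of Theorem~\ref{bkt} has a sharp extension to all Betti numbers. Let $\mathsf G_r$ be the class of graphs with first Betti number $\le r$.

\begin{theorem}\label{rank}
For every $r\ge0$ the number $\hem(\mathsf G_r)$ is the least $n\ge4$ with $\binom{n-1}{2}>r$. In particular, $\hem(\mathsf G_r)=4$ if and only if $r\le2$.
\end{theorem}

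Finally, we show what survives of Theorem~\ref{bkt} in general. If the dimension and the first Betti number are bounded, then covers of bounded size detect $\K$-likeness up to gluing a bounded number of small sets.

\begin{theorem}\label{pinch}
For any $k,b\ge0$ there is a number $n$ with the following property. Let $\K$ be a class of continua $K$ with $\dim K\le k$ and $\rank\check H^1(K;\IZ)\le b$, and let $X$ be $n$-$\K$-like. Then for every open cover $\U$ of $X$ there are a map $g$ of $X$ onto a member of $\K$ and a union $W$ of at most $2b$ members of $\U$ such that each fiber of $g$ lies in $W$ or in a member of $\U$.
\end{theorem}

For $b=0$ the set $W$ is empty, which covers the contractible case of the second problem. By Theorem~\ref{single}, the set $W$ cannot be omitted in general. We do not obtain a complete list of the classes of graphs with $\hem(\K)\le4$; see Section~\ref{open}.

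\section{Rays and fine maps}

We say that a statement holds for all \emph{sufficiently fine} maps of a compact metric space if it holds for all continuous maps with fibers of diameter $<\varepsilon$, for some $\varepsilon>0$. Given finitely many pairs of disjoint closed sets, a sufficiently fine map sends each pair to a pair of disjoint sets. We shall use this without comment. We also need Eilenberg's theorem \cite{Ei}: for a sufficiently fine map $g$ of a compact polyhedron $P$ there is a map $h:g(P)\to P$ with $h\circ g$ homotopic to the identity.

Let $C$ be a graph and let $\omega_1,\dots,\omega_m:[1,\infty)\to C$ be continuous maps, called \emph{walks}. Glue $m$ copies of $C\times[0,1]$ along $C=C\times\{0\}$. In the $i$-th copy consider the \emph{ray} $R_i$ formed by the points $R_i(t)=(\omega_i(t),1/t)$. The union of $C$ and these rays is a metrizable curve, which retracts onto $C$ by the projection $\pi$. If $\omega_i$ runs back and forth over an arc $J$, or rests at the only point of $J$, we say that $R_i$ \emph{winds onto} $J$. In this case $\overline{R_i}=R_i\cup J$.

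Put $C_T=C\cup\bigcup_iR_i([T,\infty))$. Since $\pi$ moves the points of $C_T$ arbitrarily little for large $T$, the Lebesgue covering lemma gives the following fact. It is not affected by anything glued to the initial points of the rays.

\begin{lemma}\label{late}
Let $\U$ be an open cover of the above curve and let $F\subseteq C$ be a finite subset of a member of $\U$. For all large $T$, each of the sets $C_T\cap\pi^{-1}(F)$ and $C_T\cap\pi^{-1}(y)$, $y\in C$, lies in a member of $\U$.
\end{lemma}

To \emph{cut} the ray $R_i$ at a point $y\in C$ means to choose a late time $T$ with $\omega_i(T)=y$ and to replace $R_i(t)$ by $\omega_i(t)$ for all $t\ge T$. The initial part of the ray then becomes an edge ending at $y$.

\section{Proof of Theorem~\ref{large}}

Fix $n\ge1$ and put $N=2n+1$. We first construct a curve $Z$ which looks planar to every cover with $n$ members, but which behaves under fine maps like two disjoint paths passing one over the other.

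In the plane consider the points $x_k=(k,0)$ for $0\le k\le N+1$, and
\begin{gather*}
a=(-1,0),\quad s=(N+2,0),\quad w=(N+3,0),\quad c=(N+4,0),\\
w^\pm=(N+3,\pm1),\quad b=(N+3,2),\quad d=(N+3,-2).
\end{gather*}
Let $C=[a,c]\cup[b,d]\cup[s,w^+]\cup[s,w^-]$. The curve $Z$ is obtained by attaching to $C$ the following rays.
\begin{itemize}
\item For $1\le k\le N$, a ray whose initial point is glued to $x_k$. It winds onto $\{w^+\}$ if $k=1$, onto $\{w^-\}$ if $k=N$, and onto $[w^-,w^+]$ otherwise. Its closure is denoted by $F_k$.
\item For $1\le k<N$, two rays whose initial points are glued together. They wind onto $[x_0,x_{k-1}]$ and $[x_{k+2},x_{N+1}]$, respectively. The closure of their union is denoted by $E_k$.
\end{itemize}

\begin{lemma}\label{flat}
For every open cover $\U$ of $Z$ with $|\U|\le n$ there is a $\U$-map of $Z$ onto a graph lying in a disc, such that $a,b,c,d$ are one-point fibers and their images lie on the boundary of the disc in this cyclic order.
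\end{lemma}

\begin{proof}
Two of the $n+1$ points $x_1,x_3,\dots,x_N$ lie in one member of $\U$, say $x_j$ and $x_l$ with $l\ge j+2$. Cut the ray of $F_k$ at $w^+$ if $k<l$, and at $w^-$ if $k\ge l$. If $k\le l-2$, cut the two rays of $E_k$ at $x_0$ and $x_l$. Otherwise $k-1\ge j$, and we cut them at $x_j$ and $x_{N+1}$. Finally, identify $x_j$ and $x_l$ to a point $u$. By Lemma~\ref{late}, this gives a $\U$-map of $Z$ onto a graph.

To draw this graph, keep the picture of $C$, but shrink $[x_j,x_l]$ to the point $u$ and redraw this segment as a small loop at $u$ above the axis. Below the axis draw the edges from $x_0$ to $u$ and the edges from $x_l,\dots,x_N$ to $w^-$. They do not cross, since the latter edges start at $u$ or to the right of it. Above the axis draw the edges from $u$ to $x_{N+1}$, close to the axis and to the right of the loop. The points $x_1,\dots,x_{l-1}$ and $w^+$ now lie on the boundary of one face, in which we draw the edges to $w^+$. All this can be done inside the rectangle whose sides pass through $a,b,c,d$.
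\end{proof}

Consider the closed sets
$$Z_1=Z\setminus\big((w^+,b]\cup(w^-,d]\big),\qquad Z_2=Z\setminus\big([a,x_0)\cup(w,c]\big).$$

\begin{lemma}\label{cross}
For every sufficiently fine map $g$ of $Z$ into a graph there are disjoint continua $L_1\subseteq g(Z_1)$ and $L_2\subseteq g(Z_2)$ with $g(a),g(c)\in L_1$ and $g(b),g(d)\in L_2$.
\end{lemma}

\begin{proof}
Let $D=[s,c]\cup[b,d]\cup[s,w^+]\cup[s,w^-]$. Denote by $D^+,D^0,D^-$ the intersections of $D$ with the closed discs of radius $\frac12$ centered at $w^+,w,w^-$. These are continua, and their union is a neighborhood of $[w^-,w^+]$ in $D$.

The continuum $g(F_k)$ lies in a graph, so it contains an arc $\varphi_k$ which starts at $g(x_k)$ and meets $g(D)$ only in its last point $y_k$. Since $F_k\cap D\subseteq[w^-,w^+]$ and $g$ is fine, we have $y_k\in g(D^+\cup D^0\cup D^-)$. For the same reason $y_1\in g(D^+)$ and $y_N\in g(D^-)$.

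Suppose first that $y_k\in g(D^0)$ for some $k$. Put
\begin{align*}
L_1&=g([a,x_k])\cup\varphi_k\cup g(D^0\cup[w,c]),\\
L_2&=g([b,w^+]\cup[w^+,s]\cup[s,w^-]\cup[w^-,d]).
\end{align*}
The arc whose image is $L_2$ lies in $D$ and misses $[a,x_k]\cup D^0\cup[w,c]$. As $\varphi_k\cap g(D)=\{y_k\}\subseteq g(D^0)$, the continua $L_1$ and $L_2$ are disjoint.

In the remaining case there is $k$ with $y_k\in g(D^+)$ and $y_{k+1}\in g(D^-)$. Put
\begin{align*}
L_1&=g([a,x_{k-1}]\cup E_k\cup[x_{k+2},s])\cup g([s,c]),\\
L_2&=g([b,w^+]\cup D^+)\cup\varphi_k\cup g([x_k,x_{k+1}])\cup\varphi_{k+1}\cup g(D^-\cup[w^-,d]).
\end{align*}
The set $[b,w^+]\cup D^+\cup[x_k,x_{k+1}]\cup D^-\cup[w^-,d]$ misses both sets whose images form $L_1$. The first of these two sets also misses $F_k\cup F_{k+1}$, so its image misses $\varphi_k\cup\varphi_{k+1}$. The image of the second one lies in $g(D)$ and contains neither $y_k$ nor $y_{k+1}$. Hence again $L_1\cap L_2=\emptyset$.
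\end{proof}

Now we can prove the theorem. Choose $t$ such that the complete graph $K_t$ is not a minor of any member of $\K$. Draw $K_t$ in the plane with finitely many crossings, each of two distinct edges. Replace a small neighborhood of each crossing by a copy of $Z$, so that one edge enters at $a$ and leaves at $c$, and the other enters at $b$ and leaves at $d$. Call the resulting curve $X_0$. Let $X=X_0\cup R$, where $R$ is a ray which starts at a point $o\in X_0$, is otherwise disjoint from $X_0$, and has limit set $X_0$. Such a ray is obtained by approximating $X_0$ in the Hilbert cube.

\begin{claim}
The curve $X$ is not $\K$-like.
\end{claim}

\begin{proof}
Let $g$ be a sufficiently fine map of $X_0$ into a graph $Y$. On each edge of the drawing choose a short open arc whose closure misses the vertices and the copies of $Z$. Removing it divides the edge into two halves. For a vertex $v$ of $K_t$ let $B_v$ be the union of the following sets: the images of those pieces of the halves at $v$ that lie outside the copies of $Z$, and the continua $L_1$ or $L_2$ of Lemma~\ref{cross} at the crossings through which these halves pass.

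Each $B_v$ is a continuum. Since $b,d\notin Z_1$ and $a,c\notin Z_2$, Lemma~\ref{cross} and the fineness of $g$ show that the sets $B_v$ are pairwise disjoint. The closures of the chosen short arcs have pairwise disjoint images, and the image belonging to an edge $vv'$ meets $B_v$ and $B_{v'}$ and no other of these sets. Thus $K_t$ is a minor of $Y$, and so $Y\notin\K$.
\end{proof}

\begin{claim}
The curve $X$ is $n$-$\K$-like.
\end{claim}

\begin{proof}
Let $\U$ be an open cover of $X$ with $|\U|\le n$. Applying Lemma~\ref{flat} to each copy of $Z$, we get a $\U$-map $g$ of $X_0$ onto a planar graph. Triangulate this graph so that $g(o)$ is a vertex.

Since graphs are absolute neighborhood retracts, $g$ extends over a tail of $R$. By compactness it remains a $\U$-map if the tail is late enough. Compose it with a self-map of the graph that collapses a very small neighborhood of each vertex to this vertex. We obtain a $\U$-map, still denoted by $g$, under which $R$ visits every vertex at arbitrarily late times. Choose a late point of $R$ mapped to $g(o)$, and map the part of $R$ before this point onto a new loop at $g(o)$, injectively on its interior. Now $g$ is a $\U$-map of $X$ onto a planar multigraph $Q$, and the tail of $R$ still visits all vertices of $Q$.

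The multigraph $Q$ is a minor of a triangulation of some $K\in\K$. Since $K$ is connected, its vertices can be partitioned into subtrees whose contraction gives a multigraph $Q^+\supseteq Q$ with the same vertices as $Q$. For each edge $yy'$ of $Q^+$ not in $Q$, choose a late subarc of $R$ whose ends are mapped to $y$ and $y'$. Take these subarcs pairwise disjoint, and redefine $g$ on each of them so that it runs once along the corresponding edge. The graph $Q$ is still covered, by $X_0$ and the initial part of $R$. Each new fiber is a point or a subset of an old fiber. So we have a $\U$-map of $X$ onto $Q^+$.

Finally, $Q^+$ has arbitrarily fine maps onto $K$: spread a small neighborhood of each vertex over the corresponding subtree, and map the rest injectively. Composing with such a map gives a $\U$-map of $X$ onto $K$.
\end{proof}

Since $n$ was arbitrary, $\hem(\K)=\infty$.

\section{Proof of Theorem~\ref{single}}

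We begin with $k=1$. The index $i$ runs over $\IZ/4\IZ$.

\subsection*{The graph}
Fix $N\ge4$. On the circle $\IR/4N\IZ$ consider the points $z_i=iN$ and the arcs $A_i=[z_i,z_{i+1}]$. Choose interior points $p_1\in A_1$ and $p_3\in A_3$. Add two new vertices $p_2,p_4$ and four new edges $e_i=[p_{i-1},p_i]$. Each $e_i$ has an \emph{even end}, $p_2$ or $p_4$, and an \emph{odd end}, $p_1$ or $p_3$. Join the even end of $e_i$ by two new edges to two new vertices $a_i$ and $b_i$.

Enumerate the twelve points $z_i,a_i,b_i$ as $m_1,\dots,m_{12}$, and attach to $m_j$ a star of $100^j$ unit segments, called \emph{legs}. The resulting graph is $G$. Its topological type does not depend on $N$, $p_1$ or $p_3$.

Let $C\subseteq G$ be the circle together with the legs at the points $z_i$, with its path metric. Fix one leg $H_i$ at each $z_i$.

\subsection*{The continuum}
A \emph{window at $z_i$} is an arc
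$$[z_i-u,\ z_i-u+N-1],\qquad u\in\{1,\dots,N-2\}.$$
The union of these windows is $J_i=[z_i-N+2,z_i+N-2]$.

Let $\beta_i$ be a walk that runs back and forth over $J_i$. Let $\alpha_i$ be a periodic walk which starts at the tip of $H_i$ and makes the following trip for each window at $z_i$ in turn. It descends $H_i$, moves to the left end of the window, runs to the right end and back to the left end, returns to $z_i$, and climbs to the tip of $H_i$.

Attach to $C$ the eight rays given by the walks $\alpha_i$ and $\beta_i$. At their initial points attach the stars that $G$ has at $a_i$ and $b_i$, respectively. Call the resulting curve $X_N$. Extend the retraction $\pi$ to $X_N$ by making it constant on each of these eight stars.

\begin{lemma}\label{nlike}
If $N=4n+2$, then $X_N$ is $n$-$\{G\}$-like.
\end{lemma}

\begin{proof}
Note that for integers $1\le y'<y\le N-1$ the points $z_{i-1}+y$ and $z_i+y'$ lie in one window at $z_i$, namely the one with $u=N-y$.

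Let $\U$ be an open cover with $|\U|\le n$. Two of the points $z_2+1,z_2+5,\dots,z_2+4n+1$ lie in one member of $\U$, say $c^-=z_2+y$ and $c^+\ge z_2+y+4$. Put
$$c_1=z_1+y+1,\qquad c_4=z_4+y+2,\qquad c_3=z_3+y+3.$$
Consider the arcs $I_1=[c_4,c_1]$, $I_2=[c_1,c^-]$, $I_3=[c^+,c_3]$ and $I_4=[c_3,c_4]$. Each $I_i$ lies in a window at $z_i$. Realize $G$ with $p_1=c_1$ and $p_3=c_3$, and regard $e_i$ as a copy of $I_i$. Then $p_4$ corresponds to $c_4$, while $p_2$ corresponds to both $c^-$ and $c^+$.

Each of the walks $\alpha_i,\beta_i$ crosses $I_i$ monotonically from the even end to the odd end on some arbitrarily late time interval $[T',T'']$. Map the corresponding ray into $G$ as follows. The part before $T'$, with its star, goes homeomorphically onto the edge from $a_i$ or $b_i$ to the even end of $e_i$, with its star. The part between $T'$ and $T''$ goes onto $e_i$ by means of $\pi$. The remainder goes into $C$ by $\pi$. On $C$ take the identity.

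This defines a continuous map of $X_N$ onto $G$. By Lemma~\ref{late} with $F=\{c^-,c^+\}$, it is a $\U$-map if all the times $T'$ are late enough.
\end{proof}

\begin{lemma}\label{notlike}
The curve $X_N$ has no arbitrarily fine maps into $G$.
\end{lemma}

\begin{proof}
Let $g:X_N\to G$ be sufficiently fine. In particular, we assume that the $\pi$-image of each fiber of $g$ has diameter $<\frac12$.

\emph{Step 1: the stars.} Let $M_j\subseteq X_N$ be the union of the initial quarters of the legs of the $j$-th star. We claim that $m_j\in g(M_j)$.

The remaining parts of the $100^j$ legs have pairwise disjoint images, and each of these images meets both $g(M_j)$ and its complement. So $g(M_j)$ has at least $100^j$ boundary points in $G$. A subcontinuum of $G$ without branch points of $G$ has at most two boundary points. For any other subcontinuum, the number of boundary points is at most the sum of the degrees of the branch points it contains. The degrees of all branch points other than $m_j,\dots,m_{12}$ add up to at most
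$$20+\sum_{l<j}(100^l+2)<100^j.$$
Hence $g(M_j)$ contains one of $m_j,\dots,m_{12}$. The sets $g(M_j)$ are pairwise disjoint, so the claim follows by downward induction.

Write $S_i$ for the set $M_j$ at $z_i$. Write $R_i^\alpha$ and $R_i^\beta$ for the rays of $\alpha_i$ and $\beta_i$ together with the sets $M_j$ at their initial points. These sets are arcwise connected, and
$$z_i\in g(S_i),\quad a_i\in g(R_i^\alpha),\quad b_i\in g(R_i^\beta),\quad \pi(R_i^\alpha)\subseteq J_i\cup H_i,\quad \pi(R_i^\beta)\subseteq J_i.$$

\emph{Step 2: the points $p_1$ and $p_3$.} The continuum $g(S_1\cup A_1\cup S_2)$ contains $z_1,z_2$ and misses $z_3,z_4$. Hence it contains $p_1$. So $\pi(g^{-1}(p_1))$ lies within distance $\frac34$ of $A_1$. Likewise $\pi(g^{-1}(p_3))$ lies within distance $\frac34$ of $A_3$. It follows that for $i=1,2$ the images of $S_i$, $R_i^\alpha$ and $R_i^\beta$ miss $p_3$, and for $i=3,4$ they miss $p_1$.

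\emph{Step 3: each of $R_i^\alpha$, $R_i^\beta$ contains an arc mapped onto $e_i$.} By symmetry it suffices to treat $i=1,2$.

Suppose that $p_1\notin g(S_i)$. Then $g(S_i)$ lies in the component of $G\setminus\{p_1,p_3\}$ that contains $z_i$. This component is open and is contained in $C$. Both rays accumulate at $z_i\in S_i$, so their images meet it. But a path in $G\setminus\{p_3\}$ from $a_i$ or $b_i$ to $C$ has a subpath running over $e_i$ from one end to the other. This gives the required arcs.

In particular, $R_i^\alpha$ then meets $g^{-1}(p_1)$. Let $i'$ be the other index in $\{1,2\}$. The set $J_i\cup H_i$ is at distance $2$ from $z_{i'}$, so $p_1\notin g(S_{i'})$ as well. Since $g(S_1)\cap g(S_2)=\emptyset$, our supposition holds for at least one index, and therefore for both.

\emph{Step 4: the windows.} Let $L_i\subseteq R_i^\alpha$ be an arc with $g(L_i)=e_i$. As $e_i\subseteq g(R_i^\beta)$, the set $\pi(L_i)$ lies within distance $\frac12$ of $J_i$. So it misses the tip of $H_i$. Consequently, $L_i$ misses the star of $R_i^\alpha$ and belongs to a single trip of $\alpha_i$. Thus $\pi(L_i)\subseteq W_i\cup H_i$ for some window $W_i=[z_i-u_i,z_i-u_i+N-1]$.

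Both $L_i$ and $L_{i+1}$ meet $g^{-1}(p_i)$. So the distance between $W_i\cup H_i$ and $W_{i+1}\cup H_{i+1}$ is less than $\frac12$. This distance equals $\dist(W_i,W_{i+1})$, which is an integer. Hence $W_i\cap W_{i+1}\ne\emptyset$, which means that $u_{i+1}\ge u_i+1$. This cannot hold for all $i\in\IZ/4\IZ$.
\end{proof}

Lemmas~\ref{nlike} and~\ref{notlike} show that $\hem(\{G\})=\infty$.

For $k\ge2$, attach a sphere $S^k$ by one point to the tip of a leg at $a_1$, and call the result $P$. Attach $S^k$ to the corresponding tip in $X_N$, where $N=4n+2$, and call the result $X$. The maps of Lemma~\ref{nlike} extend by the identity of $S^k$, so $X$ is $n$-$\{P\}$-like.

Let $g:X\to P$ be sufficiently fine. By Eilenberg's theorem, $\check H^k(g(S^k))\ne0$. Therefore $g(S^k)$ contains the whole sphere of $P$. Shortening the chosen leg, we get a copy of $X_N$ in $X$ which misses $S^k$. This copy is mapped into $G$, contrary to Lemma~\ref{notlike}. So $X$ is not $\{P\}$-like, and $\hem(\{P\})=\infty$.

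\section{Proof of Theorem~\ref{eight}}

The example is suggested by Burgess' work \cite{Bur} on continua that are both chainable and circle-like. We use two standard facts about the pseudo-arc. It has infinitely many composants, and each of them is dense. If $x$ and $y$ lie in distinct composants, then there are arbitrarily fine maps of the pseudo-arc onto $[0,1]$ sending $x$ to $0$ and $y$ to $1$; see \cite{Bing}.

Let $X=P_1\cup\dots\cup P_5$ be a union of pseudo-arcs such that $P_i\cap P_{i+1}=\{b_i\}$ and $P_i\cap P_j=\emptyset$ for $|i-j|>1$. For $i=2,3,4$ we require that $b_{i-1}$ and $b_i$ lie in distinct composants of $P_i$. Concatenating fine maps onto intervals, we see that $X$ is chainable.

First we show that $X$ is not $\{8\}$-like. Suppose that $g:X\to8$ is surjective and sufficiently fine. The sets $g(P_1)$ and $g(P_3\cup P_4\cup P_5)$ are disjoint, and neither is contained in $g(P_2)$. Hence the continuum $g(P_2)$ separates the figure eight, and so it contains the vertex. The same is true of $g(P_4)$. This is impossible, because $g(P_2)\cap g(P_4)=\emptyset$.

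Now let $\U$ be an open cover of $X$. Call a pair $i<j$ \emph{linked} if some $U\in\U$ meets both $P_i$ and $P_j$. Every pair $(i,i+1)$ is linked. For a linked pair choose $x\in U\cap P_i$ and $y\in U\cap P_j$ outside the composants of the points $b_l$. Map $P_i\cup\dots\cup P_j$ finely onto an interval, with $x$ and $y$ going to its ends, and identify these ends. We get a $\U$-map onto a circle, in which the fibers of the points $b_l$ are as small as we wish.

If $(1,l)$ and $(l+1,5)$ are both linked, we can glue two such circles at the images of $b_l$ and obtain a $\U$-map of $X$ onto $8$. This applies if $(1,3)$ or $(3,5)$ is linked. If $(1,5)$ is linked, we map $X$ onto a circle and then identify two very close points of the circle.

It remains to consider the case when no member of $\U$ meets two of the sets $P_1,P_3,P_5$. If $|\U|\le5$, then one of these three pseudo-arcs meets only one member of $\U$ and so lies in it. Collapse this pseudo-arc to a point. The quotient is a similar chain of four pseudo-arcs, and $\U$ is the preimage of an open cover of it. In this chain the pairs $(1,2)$ and $(3,4)$ are linked. The same gluing therefore gives a $\U$-map of $X$ onto $8$.

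\section{Proof of Theorem~\ref{rank}}

We need a lemma on free groups. Its proof uses Stallings' graphs \cite{St} and a small cancellation argument in the spirit of \cite{AO}.

\begin{lemma}\label{free}
Let $F$ be a free group of rank $d\ge3$. For every $m$ there is a subgroup $A\subseteq F$ of rank $m$ such that $\rank(A\cap H)\le\rank H$ for all subgroups $H\subseteq F$ with $\rank H<d$.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Let $a_1,\dots,a_d$ be a basis of $F$. Put $M=18d$, $L=mdM$ and $\ell=4L+2$. For $1\le j\le m$ choose a positive word
$$w_j=x_0B_1x_1B_2\cdots B_{dM}x_{dM}$$
as follows. The first $M$ \emph{blocks} $B_\nu$ are powers of $a_1$, the next $M$ are powers of $a_2$, and so on. The $L$ exponents used in $w_1,\dots,w_m$ are the distinct integers in $(L,2L]$. Each \emph{separator} $x_\nu$ is a basis letter different from the letters of the neighboring blocks, and $x_0,x_{dM}\ne a_1$. Such letters exist because $d\ge3$.

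Let $\Delta$ be the labelled graph formed by a directed path $v_1,\dots,v_m$ with edges labelled $a_1$ and by a loop labelled $w_j$ at each $v_j$. The labelling immerses $\Delta$ in the bouquet of $d$ circles. So $A=\pi_1(\Delta,v_1)$ is a subgroup of $F$ of rank $m$. The blocks are the only maximal directed one-letter paths in $\Delta$ of length $>L$, and they have distinct lengths. This gives the following two properties.
\begin{enumerate}
\item A subword $xBy$ of $w_j$, formed by a block and its two separators, is read along exactly one path in $\Delta$.
\item Every subword of $w_j$ of length $\ell$ contains such a subword $xBy$.
\end{enumerate}

Let $H\subseteq F$ have rank $<d$. The inequality is trivial if $\rank H\le1$, so assume that $\rank H\ge2$. Let $\widetilde\Theta$ be the covering of the bouquet that corresponds to $H$, and let $\Theta$ be its core, that is, its smallest deformation retract. The graph $\Theta$ has no vertices of degree one. It is a union of at most $3d-6$ \emph{branches}, that is, paths whose inner vertices have degree two in $\Theta$.

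Since $\rank H<d$, some homomorphism $\chi:F\to\IR$ vanishes on $H$ and satisfies $\max_i|\chi(a_i)|=1$. It defines a height function on the vertices of $\Theta$, which changes by $\chi(a_i)$ along each edge labelled $a_i$.

We claim that any path in $\Theta$ reading $w_j$ has a subpath of length $\ell$ inside one branch. Otherwise, being reduced, it would use fewer than $3d\ell$ distinct edges, so the height would vary along it by less than $3d\ell\le ML$. But if $|\chi(a_i)|=1$, then the $M$ blocks of $a_i$ and the separators between them change the height by at least $M(L+1)-M=ML$. This proves the claim.

The group $A\cap H$ is the fundamental group of a component $\Pi$ of the fiber product of $\Delta$ and $\widetilde\Theta$. It suffices to show that $H_1(\Pi)\to H_1(\widetilde\Theta)$ is injective. Let $z\ne0$ be a cycle in $\Pi$ and let $\Sigma$ be its support. The finite graph $\Sigma$ has no vertices of degree one. Both projections are immersions, so $\Sigma$ projects into $\Theta$ and contains a path $\lambda$ lying over a whole loop $w_j$ of $\Delta$. By the claim and (2), some subpath of $\lambda$ reads a word $xBy$ and projects to a path $\sigma$ inside a branch of $\Theta$. Let $e$ be the first edge of this subpath.

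Suppose that an edge $e'$ of $\Sigma$ has the same image in $\Theta$ as $e$. Since $\Sigma$ has no vertices of degree one and $\sigma$ lies in a branch, $e'$ extends to a path in $\Sigma$ over $\sigma$. This path reads $xBy$. By (1), the edges $e$ and $e'$ have the same image in $\Delta$ too, and thus $e=e'$. So the image of $e$ has a non-zero coefficient in the image of $z$.
\end{proof}

Now let $n\ge4$ and $d=\binom{n-1}{2}>r$, and let $X$ be an $n$-$\mathsf G_r$-like continuum. By Hemmingsen's theorem, $\dim X\le1$. So for a given open cover $\U$ there is a $\U$-map $f:X\to\Gamma$ onto a graph. The fundamental group of the complete graph $K_n$ is free of rank $d$. Choose a map $\iota:\Gamma\to K_n$ which induces an isomorphism of $\pi_1(\Gamma)$ onto a subgroup $A$ given by Lemma~\ref{free}.

The preimages under $\iota\circ f$ of the open stars of the $n$ vertices of $K_n$ form a cover $\mathcal W$ of $X$. Let $g:X\to Y$ be a $\mathcal W$-map onto a graph $Y\in\mathsf G_r$. Choose a finite open cover $\{V_\nu\}$ of $Y$ and vertices $v_\nu$ of $K_n$ such that $\iota f(g^{-1}(V_\nu))$ lies in the star of $v_\nu$. Let $\{\lambda_\nu\}$ be a partition of unity subordinated to this cover, and put $h(y)=\sum_\nu\lambda_\nu(y)v_\nu$. For every $x\in X$ the point $hg(x)$ lies in the smallest simplex containing $\iota f(x)$. Hence $h$ maps $Y$ to $K_n$, and $h\circ g$ is homotopic to $\iota\circ f$.

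The group $H=h_*\pi_1(Y)$ has rank $\le r$. The map $h$ lifts to the covering of $K_n$ that corresponds to $H$, and therefore so does $\iota\circ f$. Consequently, $f$ lifts to a map $\tilde f$ into one component of the pullback of this covering by $\iota$. The fundamental group of this component is isomorphic to the intersection of $A$ with a conjugate of $H$, so it has rank $\le r$. Thus $\tilde f(X)\in\mathsf G_r$. The fibers of $\tilde f$ lie in those of $f$, so $\tilde f$ is a $\U$-map. This proves that $\hem(\mathsf G_r)\le n$.

For the lower bound, suppose that $\binom{n-1}{2}\le r$. An open cover of a curve by at most $n$ sets has a shrinking whose nerve lies in $K_n$. The canonical map to this nerve has its image in $\mathsf G_r$. So every curve is $n$-$\mathsf G_r$-like. By Eilenberg's theorem, the bouquet of $r+1$ circles is not $\mathsf G_r$-like, and hence $\hem(\mathsf G_r)>n$. This settles the case $r\ge1$. For $r=0$, the acyclic curve of Case and Chamberlin \cite{CC} is not tree-like, but it is $3$-$\mathsf G_0$-like by \cite[Theorem 5]{BKT}.

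\section{Proof of Theorem~\ref{pinch}}

Let $Q=[0,1]^{2k+1}$. Let $\varphi:Q\to\IR^s$ be the map whose coordinates are all the monomials of degrees $1,\dots,2b+1$. By polynomial interpolation, any $2b+2$ or fewer distinct points of $Q$ have affinely independent images. We shall show that $n=3^s$ has the required property.

\begin{lemma}\label{generic}
For every $\delta>0$ there is $\eta>0$ with the following property. For each $b$-dimensional linear subspace $V\subseteq\IR^s$ there is a set $F\subseteq Q$ with $|F|\le2b$ such that, for all $z,z'\in Q$, the inequality $\dist(\varphi(z)-\varphi(z'),V)<\eta$ implies $|z-z'|<\delta$ or $\dist(z,F)<\delta$.
\end{lemma}

\begin{proof}
Join distinct points $z,z'\in Q$ by an edge if $\varphi(z)-\varphi(z')\in V$, and let $F_V$ be the set of endpoints of the edges. If $|F_V|>2b$, then some $b+1$ edges form a forest. This forest has at most $2b+2$ vertices, so its edges give $b+1$ linearly independent vectors in $V$, which is impossible. Thus $|F_V|\le2b$.

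The function $\dist(\varphi(z)-\varphi(z'),V)$ is positive on the compact set of pairs with $|z-z'|\ge\delta$ and $\dist(z,F_V)\ge\delta$. So the set $F_V$ and some $\eta>0$ work for all subspaces close to $V$. It remains to use the compactness of the Grassmannian.
\end{proof}

Let $X$ be $n$-$\K$-like and let $\U$ be an open cover of $X$. Since $n\ge k+2$, Hemmingsen's theorem gives $\dim X\le k$. So there is a $\U$-map $f:X\to Q$. Choose $\delta>0$ such that the preimage under $f$ of each open $\delta$-ball lies in a member of $\U$. Take $\eta$ from Lemma~\ref{generic}, fix $\mu>\sqrt s/\eta$, and put $\psi=\mu\cdot\varphi\circ f$.

We reduce $\psi$ modulo $\IZ^s$; this takes the place of the four-coloring used in \cite{BKT}. Cover $\IR/\IZ$ by three open arcs of length $\frac25$. Their products cover the torus $\IR^s/\IZ^s$, and the preimages of these products form a cover $\mathcal W$ of $X$ with at most $n$ members. Let $g:X\to K$ be a $\mathcal W$-map onto some $K\in\K$.

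Take a finite open cover of $K$ whose preimage refines $\mathcal W$, and a partition of unity subordinated to it. Averaging the centers of the corresponding arcs in each coordinate, we get a map $h:K\to\IR^s/\IZ^s$. The averages are well defined, since the centers involved at a point $g(x)$ lie within $\frac15$ of the corresponding coordinate of $\psi(x)$. For the same reason $h\circ g$ lifts to a map $\theta:X\to\IR^s$ which differs from $\psi$ by less than $\frac15$ in each coordinate.

The group of homotopy classes of maps $K\to\IR/\IZ$ is $\check H^1(K;\IZ)$. So the vectors $\chi\in\IZ^s$ for which $\langle\chi,h\rangle$ is null-homotopic form a subgroup of rank $\ge s-b$. For such a vector $\chi$, lift $\langle\chi,h\rangle$ to a real function $\tau$ on $K$. The function $\langle\chi,\theta\rangle-\tau\circ g$ is continuous and integer-valued, hence constant. Therefore $\langle\chi,\theta\rangle$ is constant on the fibers of $g$.

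It follows that there is a $b$-dimensional subspace $V$ such that $\theta(x)-\theta(x')\in V$ whenever $g(x)=g(x')$. For such $x,x'$ we get
$$\dist\big(\varphi f(x)-\varphi f(x'),V\big)\le\sqrt s/\mu<\eta.$$
Let $F$ be the set given for $V$ by Lemma~\ref{generic}. If a fiber of $g$ contains a point $x$ with $\dist(f(x),F)\ge\delta$, then $f$ maps the whole fiber into the $\delta$-ball centered at $f(x)$. So this fiber lies in a member of $\U$. All the other fibers lie in the preimage of the $\delta$-neighborhood of $F$, which is covered by at most $2b$ members of $\U$.

\section{Open Problems}\label{open}

Theorem~\ref{large} says nothing about classes of bounded tree-width, or about classes having every graph as a minor. By Theorems~\ref{single} and~\ref{rank}, both finite and infinite Hemmingsen numbers occur among the former.

\begin{problem}
Which minor-closed classes of graphs of bounded tree-width have finite Hemmingsen number? Is it finite for the class of graphs without a $K_4$ minor?
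\end{problem}

The graph constructed for Theorem~\ref{single} has first Betti number $3$, and Theorem~\ref{eight} shows only that $\hem(\{8\})\ge6$.

\begin{problem}
Is $\hem(\{G\})$ finite for every graph $G\in\mathsf G_2$? What is the value of $\hem(\{8\})$?
\end{problem}

\begin{problem}
Is $\hem(\{M\})$ finite for every closed connected manifold $M$?
\end{problem}

\end{document}
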